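# Running the market backwards: a short proof of equilibrium in the generalized Kyle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhaibi, Ekren, Noh and Vy construct an equilibrium of a generalized Kyle model from an optimal transport plan. Their proof uses nonlinear filtering, a forward and a backward SPDE, and an assumption of uniqueness for the Kushner equation. We replace all of this by one application of Itô's formula in reversed time, followed by a smoothing argument. The assumption on the Kushner equation is not needed.

## 1. The theorem

### The model

We recall the setting of [1]. Let $Z$ be a Brownian motion in $\mathbb R^n$ with covariance $\sigma^2t$, where $\sigma$ is symmetric positive definite. Let $S_t=S_0+\int_0^t\sigma_r\,dW_r$, where $W$ is a standard Brownian motion and the symmetric matrices $\sigma_r$ are deterministic and square integrable on $[0,T]$. The insider's endowment is $\beta$, and $(\beta,S_0)$, $Z$, $W$ are independent. Put
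$$U_t=(Z_t-\beta,\;S_t),\qquad c_t=\operatorname{diag}(\sigma^2,\sigma_t^2).$$
We write $\xi=(z,s)$ for values of $U$, $\mu_t$ for the law of $U_t$, and $\nu$ for the law of $Z_T$. The augmented filtration of $U$ is $\mathcal F$.

A *pricing rule* is a continuous function $H(t,y)$, of class $C^{1,2}$ for $0<t<T$, with $\mathbb E[|H(T,Z_T)|^2+\int_0^T|H(t,Z_t)|^2dt]<\infty$. A *strategy* is a continuous $\mathcal F$-semimartingale $X$ with $X_0=0$. It produces the order flow $Y=X+Z$, the price $P_t=H(t,Y_t)$ and the wealth
$$\mathcal W(X)=V(\beta+X_T,S_T)-\int_0^TP_t\cdot dX_t-\langle X,P\rangle_T ,$$
where $V(x,s)$ is a given continuous function.

The strategy is *admissible* if $\mathbb E\int_0^T|P_t|^2dt<\infty$. It is *inconspicuous* if it is absolutely continuous and $Y$ has the law of $Z$. The pair $(H,X)$ is an *equilibrium* if $X$ maximizes $\mathbb E[\mathcal W\mid\mathcal F_0]$ among admissible strategies and
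$$P_t=\mathbb E[\nabla_xV(\beta+X_T,S_T)\mid\mathcal F^Y_t].\tag{1}$$

We keep the standing assumption [1, Assumption 3.3], of which we use the following part. The function $\Phi(\xi,y)=V(y-z,s)$ is convex and differentiable in $y$. Both $|\Phi|$ and $|\nabla_y\Phi|$ are bounded by a polynomial in $|y|$ plus a function in $L^2(\mu_T)$. There are real-valued functions $\Gamma\in L^1(\nu)$ and $\Gamma^c\in L^1(\mu_T)$, and a coupling $\pi^*$ of $\mu_T$ and $\nu$ carried by a graph $y=I(\xi)$, such that
$$\Gamma(y)=\sup_\xi\{\Phi(\xi,y)-\Gamma^c(\xi)\},\qquad \int\Gamma\,d\nu=0,\qquad\int\Phi\,d\pi^*=\int\Gamma^c\,d\mu_T.\tag{2}$$

Let $\pi^*_y$ be the conditional law of $\xi$ given $y$, and let $\hat\pi_y(k)=\int e^{-ik\cdot\xi}\,\pi^*_y(d\xi)$. Define
$$H(t,y)=\mathbb E\,\nabla\Gamma(y+Z_T-Z_t),\qquad
\hat\rho_t(y,k)=e^{\frac12\int_t^Tk^\top c_rk\,dr}\;\mathbb E\,\hat\pi_{y+Z_T-Z_t}(k).\tag{3}$$
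Finally, put $D=\nabla_y+\nabla_z$.

**Theorem.** *Assume the following.*

**(A)** *For $t<T$, $\hat\rho_t(y,\cdot)$ is the Fourier transform of a positive probability density $\rho_t(y,\cdot)$, and $\rho$, $\nabla_y\rho$, $\nabla_z\rho$ are continuous.*

**(B)** *With $A=\sigma^2D\log\rho$, the equation*
$$Y_t=\int_0^tA_r(Y_r,U_r)\,dr+Z_t\tag{4}$$
*has a unique strong solution.*

*Then, with $X^*=Y-Z$:*

1. *$\rho_0(0,\cdot)$ is the density of $\mu_0$.*
2. *$X^*$ is inconspicuous, and for $t<T$ the conditional density of $U_t$ given $\mathcal F^Y_t$ is $\rho_t(Y_t,\cdot)$.*
3. *$(U_T,Y_T)$ has law $\pi^*$. In particular $Y_T=I(U_T)$.*
4. *$H$ is a pricing rule, $X^*$ is admissible and optimal, and $(H,X^*)$ is an equilibrium.*

This is [1, Theorem 5.1] with two hypotheses deleted: uniqueness for the Kushner equation, and the existence of second derivatives of $\rho$.

We make explicit three conventions that are implicit in [1].

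- Continuity in (A) is joint in $(t,y,\xi)$. The proof in [1] likewise treats $\rho$ as smooth and integrates its derivatives in time.
- In (B), an adapted solution exists on $[0,T]$, and pathwise uniqueness holds on $[0,T)$, where the drift is defined. Under the smoothness assumed in [1], this uniqueness is automatic (Remark A).
- Formula (3) defines $H(T,y)$ only where $\Gamma$ is differentiable. We prove that $H$ is continuous wherever it is defined, which is the most one can ask (Remark B). The trading cost in $\mathcal W$ is the limit of the cost on $[0,t]$ as $t\uparrow T$.

### Previous work and what is new

The theorem unifies equilibria of Kyle [2] and Back [3] with their extensions to dynamic information [4, 5], activism [6] and many assets [7]. The only proof of the general statement that I know is the original one. Later papers treat Gaussian variants [8, 9] or approach the classical equilibrium through Schrödinger bridges [10].

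The substance of the theorem is part 2. In [1] it is obtained by deriving the Kushner SPDE from the general filtering theorem [11, Theorem 8.1]. The solution of a backward SPDE is then shown to solve that equation too, and the assumed uniqueness identifies it with the filter. A separate proposition gives the law of $Y$.

Here the filter and the law of $Y$ come together from one change of variables: we label a trajectory by its endpoint instead of its starting point. The tools are Liouville's formula for ODEs, Itô's formula, Girsanov's theorem with a bounded integrand, and weak compactness. We use no filtering theory, no SPDE, no uniqueness theorem for a PDE, and no result of [1].

Several ideas have precedents. Identity (6) below is an intertwining in the sense of Rogers and Pitman [12]. Budway, Pal and Shkolnikov [13] prove such identities for diffusions with independent noises, under Feller and core assumptions. In our setting $Y$ and $U$ share the noise $Z$. Identifying an output process by reversing time goes back to Reich's proof of Burke's theorem [14]; see also [15]. The smoothing device comes from proofs of the superposition principle [16, 17]. Section 4 is Back's verification argument [3], in the dual form of [7, 1], and is included in full.

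## 2. Time reversal

Write $w=(y,\xi)\in\mathbb R^{3n}$ and
$$L_y=\tfrac12\nabla_y^\top\sigma^2\nabla_y,\qquad L_z=\tfrac12\nabla_z^\top\sigma^2\nabla_z,\qquad L_s=\tfrac12\nabla_s^\top\sigma_t^2\nabla_s .$$
Consider the equation
$$\partial_tq=(L_z+L_s-L_y)\,q .\tag{5}$$
It is understood in time-integrated form, which suffices for Itô's formula.

**Lemma.** *Let $q_t(y,\cdot)$, $t<T$, be positive probability densities solving (5). Suppose that every derivative $\partial_w^\alpha q$ is continuous and satisfies $|\partial_w^\alpha q|\le C_\alpha q$. Start $U$ from the density $q_0(0,\cdot)$, and let $Y$ solve (4) with $a=\sigma^2D\log q$ in place of $A$. Then for $t<T$ and bounded continuous $F\ge0$,*
$$\mathbb E\,F(Y_{[0,t]},U_t)=\mathbb E\int F(Z_{[0,t]},\xi)\,q_t(Z_t,\xi)\,d\xi .\tag{6}$$

*Proof.* Let $N_r=(Z_r,Z_r,S_r-S_0)$. Started from an arbitrary point $w_0$, the pair $(Y,U)$ is the solution $w_r=(y_r,\xi_r)$ of
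$$dw_r=(a_r(w_r),0)\,dr+dN_r .$$
For each path of $N$, this is an ODE for $w_r-N_r$ whose vector field is bounded and has bounded space derivatives. By Liouville's formula, $w_0\mapsto w_t$ is a diffeomorphism of $\mathbb R^{3n}$ with Jacobian $\exp\int_0^t\operatorname{div}_ya_r(w_r)\,dr$.

Now prescribe the endpoint $w_t=w=(y,\xi)$ instead. The reversed path $\bar w_r=w_{t-r}$ solves
$$d\bar w_r=-(a_{t-r}(\bar w_r),0)\,dr+d\bar N_r,\qquad\bar w_0=w .$$
Here $\bar N_r=N_{t-r}-N_t=(\bar Z_r,\bar Z_r,\bar S_r)$ is a Gaussian martingale in its own filtration, to which $\bar w$ is adapted. Put
$$M_r=\frac{q_{t-r}(\bar w_r)}{q_t(w)}\exp\Big(-\int_0^r\operatorname{div}_ya_{t-u}(\bar w_u)\,du\Big).$$
For each path of $N$, the change of variables from $w_0$ to $w$ reads
$$q_0(w_0)\,dw_0=M_t\,q_t(w)\,dw.\tag{7}$$

We have $aq=\sigma^2Dq$ and $\frac12D^\top\sigma^2D-\nabla_y^\top\sigma^2D=L_z-L_y$. So by Itô's formula the drift of $M$ is a multiple of
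$$-\partial_tq+\tfrac12D^\top\sigma^2Dq+L_sq-\operatorname{div}_y(aq)=-\partial_tq+(L_z+L_s-L_y)q=0 .$$
Thus $dM=M\,\nabla_w\log q\cdot d\bar N$ and $M_0=1$. Since $\nabla_w\log q$ is bounded, $M$ is a martingale. Moreover $d\langle\bar Z,M\rangle=Ma\,dr$. By Girsanov's theorem, under $M_t\cdot\mathbb P$ the process
$$\bar y_r-y=\bar Z_r-\int_0^ra_{t-u}(\bar w_u)\,du$$
is a Brownian motion with covariance $\sigma^2r$.

Use (7), then this fact, then the translation $y\mapsto y+Z_t$. For any Borel $F\ge0$ we get
$$\begin{aligned}
\int\mathbb E\,F(y_{[0,t]},\xi_t)\,q_0(w_0)\,dw_0
&=\int\mathbb E\big[M_t\,F(\bar y_{t-\cdot},\xi)\big]\,q_t(w)\,dw\\
&=\iint\mathbb E\,F(y+Z_{[0,t]}-Z_t,\xi)\,q_t(y,\xi)\,d\xi\,dy\\
&=\iint\mathbb E\big[F(y+Z_{[0,t]},\xi)\,q_t(y+Z_t,\xi)\big]\,d\xi\,dy .
\end{aligned}$$
The first and last expressions are both integrals over the starting point of the order flow. We may multiply $F$ by any nonnegative function of that point, so their integrands agree for almost every starting point. For bounded continuous $F$, these integrands are continuous, by dominated convergence, because $\log q$ is Lipschitz. Evaluating them at $0$ gives (6). ∎

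## 3. Proof of parts 1–3

**Part 1.** We have $\mathbb E\,\hat\pi_{Z_T}(k)=\hat\mu_T(k)=\hat\mu_0(k)\,e^{-\frac12\int_0^Tk^\top c_rk\,dr}$. Hence $\hat\rho_0(0,\cdot)=\hat\mu_0$ by (3).

**Part 2.** This is exactly identity (6) with $q=\rho$. We obtain it by smoothing $\rho$. Let
$$\eta_\varepsilon(w)=\prod_{j=1}^{3n}\frac1{2\varepsilon\cosh^2(w_j/\varepsilon)},\qquad q^\varepsilon_t=\rho_t*\eta_\varepsilon\qquad(0<\varepsilon\le1).$$

*The Lemma applies to $q^\varepsilon$.* Each $q^\varepsilon_t(y,\cdot)$ is a positive probability density, and $q^\varepsilon$ inherits the bounds $|\partial^\alpha\eta_\varepsilon|\le C_{\alpha,\varepsilon}\eta_\varepsilon$. By (3),
$$\partial_t\hat\rho=-\tfrac12k^\top c_tk\,\hat\rho-L_y\hat\rho .$$
The transform $\hat q^\varepsilon$ satisfies the same equation, since it is obtained from $\hat\rho$ by convolving in $y$ and multiplying by a Schwartz function of $k$. As $|\hat\rho|\le1$, the function $\hat q^\varepsilon$ and its $y$-derivatives decay rapidly in $k$, uniformly in $(t,y)$. Fourier inversion gives (5) and the required continuity.

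*The coefficients converge.* We claim that $q^\varepsilon\to\rho$ and $Dq^\varepsilon\to D\rho$ locally uniformly on $[0,T)\times\mathbb R^{3n}$. Given a compact set $K\subset\mathbb R^{3n}$, take a smooth compactly supported cutoff $\chi$ equal to $1$ within distance $1$ of $K$. For $\chi\rho$, the claim is the usual property of an approximate identity. For $|w|\ge1$,
$$\eta_\varepsilon(w)+|\nabla\eta_\varepsilon(w)|\le C\varepsilon^{-3n-1}e^{-1/\varepsilon}e^{-|y|}.$$
Since $\int\rho\,d\xi=1$, the contribution of $(1-\chi)\rho$ on $K$ is $O(\varepsilon^{-3n-1}e^{-1/\varepsilon})$. This proves the claim.

It follows that $\sigma^2D\log q^\varepsilon\to A$ locally uniformly. By Scheffé's lemma, also $q^\varepsilon_t(y,\cdot)\to\rho_t(y,\cdot)$ in $L^1$.

*The processes converge.* Let $(Y^\varepsilon,U^\varepsilon)$ be the process in the Lemma for $q^\varepsilon$. By (6), $Y^\varepsilon$ has the law of $Z$. By part 1, $U^\varepsilon$ converges in law to $U$. The pairs are therefore tight in $C([0,T);\mathbb R^{3n})$. Let $(Y',U')$ be a subsequential limit.

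Equation (4) contains no stochastic integral, and the drifts converge locally uniformly. So $(Y',U')$ satisfies (4), with noise the $z$-component of $U'-U'_0$. The future increments of $U'$ are independent of the past of $(Y',U')$, because independence survives weak limits. Thus $(Y',U')$ is a weak solution. Write the strong solution as $Y=\Psi(U)$. Pathwise uniqueness gives $Y'=\Psi(U')$, so $(Y',U')$ has the law of $(Y,U)$.

Letting $\varepsilon\to0$ in (6) now gives (6) for $(Y,U)$ and $\rho$. By continuity of paths, $Y$ has the law of $Z$ on all of $[0,T]$.

**Part 3.** By part 2 and (3),
$$\mathbb E\,e^{-il\cdot Y_t-ik\cdot U_t}=\mathbb E\big[e^{-il\cdot Z_t}\hat\rho_t(Z_t,k)\big]=e^{\frac12\int_t^Tk^\top c_rk\,dr}\,\mathbb E\big[e^{-il\cdot Z_t}\hat\pi_{Z_T}(k)\big].$$
As $t\uparrow T$, the right side tends to the Fourier transform of $\pi^*$. ∎

## 4. Proof of part 4

By (2), $\Gamma$ is convex, hence differentiable $\nu$-almost everywhere. Also by (2), $\Gamma(y)+\Gamma^c(\xi)-\Phi(\xi,y)$ is nonnegative and has $\pi^*$-integral zero. It therefore vanishes, and is minimal in $y$, at $\pi^*$-almost every point:
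$$\Phi(\xi,y)-\Gamma(y)=\Gamma^c(\xi),\qquad\nabla\Gamma(y)=\nabla_xV(y-z,s)\qquad\pi^*\text{-a.s.}\tag{8}$$
In particular $\nabla\Gamma\in L^2(\nu)$.

**$H$ is a pricing rule.** Let $G(t,y)=\mathbb E\,\Gamma(y+Z_T-Z_t)$, which is convex in $y$ and has $G(0,0)=0$. Let $g_t$ be the density of $Z_t$. The kernel $g_{T-t}(x-y)$ and each of its derivatives are $O(e^{C|x|}g_T(x))$, locally uniformly in $(t,y)\in[0,T)\times\mathbb R^n$. Convexity gives $|\Gamma(x)|\le C(1+|x|)(1+|\nabla\Gamma(x)|)$. By Cauchy–Schwarz we may differentiate under the integral. So $G$ is smooth for $t<T$, with
$$\partial_tG+L_yG=0,\qquad\nabla_yG=H .$$

With $\lambda=\sqrt{1-t/T}$, convexity also gives
$$\Gamma(y)\le G(t,y)=\mathbb E\,\Gamma(y+\lambda Z_T)\le(1-\lambda)\Gamma(y)+\lambda G(0,y).$$
Hence $G$ is continuous up to time $T$. If $(t_j,y_j)\to(T,y)$, the gradients $H(t_j,y_j)$ are therefore bounded, and their limit points are subgradients of $\Gamma$ at $y$. So $H$ is continuous wherever it is defined. Finally, Jensen's inequality gives
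$$\mathbb E|H(t,Z_t)|^2\le\int|\nabla\Gamma|^2d\nu<\infty.\tag{9}$$

**Admissibility and rational prices.** Under $X^*$, the order flow has the law of $Z$. Thus $X^*$ is admissible by (9), and $H(t,Y_t)=\mathbb E[\nabla\Gamma(Y_T)\mid\mathcal F_t^Y]$. By part 3 and (8), this is (1).

**Optimality.** Let $X$ be any admissible strategy, and now let $Y=X+Z$. For $t<T$, Itô's formula for $G(t,Y_t)$, together with $d\langle X,P\rangle=\operatorname{tr}(\nabla^2_yG\,d\langle X,Y\rangle)$, gives
$$\int_0^tP\cdot dX+\langle X,P\rangle_t=G(t,Y_t)-\int_0^tP\cdot dZ+R_t,\qquad R_t=\tfrac12\int_0^t\operatorname{tr}\big(\nabla_y^2G\,d\langle X\rangle\big).$$
By convexity, $R$ is nondecreasing. Let $t\uparrow T$ and use (2):
$$\mathcal W(X)=\Phi(U_T,Y_T)-\Gamma(Y_T)-R_T+\int_0^TP\cdot dZ\;\le\;\Gamma^c(U_T)+\int_0^TP\cdot dZ .$$
By admissibility, the stochastic integral has zero mean given $\mathcal F_0$. Hence
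$$\mathbb E[\mathcal W(X)\mid\mathcal F_0]\le\mathbb E[\Gamma^c(U_T)\mid\mathcal F_0].$$
For $X^*$ we have $R=0$, and equality holds by part 3 and (8). The theorem is proved. ∎

## Appendix: two remarks on the conventions

Neither remark is used above.

**Remark A (uniqueness in (B) is automatic in [1]).** Suppose, as in [1], that $\rho$ also has continuous first and second derivatives in $\xi$. Let $C_t=\int_t^Tc_r\,dr$, and let $E$ be the range of $C_0$. It contains the $z$-directions. The process $U$ stays in $U_0+E$, and $U_0$ has a density. By Gronwall's lemma, pathwise uniqueness follows if $\nabla_yA$ exists and is continuous when $\xi$ is restricted to almost any coset of $E$.

Since $\pi^*$ is carried by $y=I(\xi)$, formula (3) gives
$$\rho_t(y,\cdot)*N(0,C_t)=e^{\theta}\,\big(\rho_t(0,\cdot)*N(0,C_t)\big),\qquad\theta=\frac{y^\top\sigma^{-2}(I(\xi)-y/2)}{T-t}.$$
By Fubini, on almost every coset this holds almost everywhere, with $\rho_t(y,\cdot)$ integrable, for all rational $(t,y)$. Fix such a coset.

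At $t=0$, the logarithm of the left side is smooth on the coset. Its Hessian is $-(C_0|_E)^{-1}$ plus a covariance matrix. So $I$ has a smooth version, and at each point the Hessian of $y^\top\sigma^{-2}I$ is bounded below uniformly in $y$. Being linear in $y$, this Hessian vanishes. Thus $I(\xi)=B\xi+\ell$ on the coset.

With $b=B^\top\sigma^{-2}y/(T-t)$, it follows that
$$\rho_t(y,\xi)=\rho_t(0,\xi-C_tb)\,e^{\theta-\frac12b^\top C_tb}.$$
Indeed, the two sides have the same convolution with $N(0,C_t)$, and Gaussian convolution is injective on $L^1$. By continuity the formula holds for all $(t,y)$. It shows that $\rho$ is $C^2$ in $(y,z)$ on the coset, as required.

**Remark B ($\Gamma$ may have a corner).** Take $n=2$, $T=1$, $\sigma=\mathrm{Id}$, $\sigma_t=0$, and $\beta$ standard Gaussian and independent of $S_0$. Put
$$u(s)=(\cos s_2,\sin s_2),\qquad V(x,s)=x\cdot u(s),\qquad I(s)=e^{s_1}u(s).$$
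Let $S_0$ have independent coordinates, the first distributed as $\log|Z_1|$ and the second as a uniform variable on $[0,2\pi]$ plus an independent Gaussian. Then $S_0$ has a smooth positive density $m$, and $I(S_0)$ has law $\nu$.

Condition (2) holds with $\Gamma(y)=|y|-\mathbb E|Z_1|$ and $\Gamma^c(z,s)=\mathbb E|Z_1|-z\cdot u(s)$. Moreover,
$$\rho_t(y,z,s)=g_{1+t}(z)\,m(s)\,\frac{g_{1-t}(I(s)-y)}{g_1(I(s))},\qquad A_t=\frac{I(s)-y}{1-t}-\frac z{1+t}.$$
Equation (4) is linear, with $\mathbb E|A_t|=O((1-t)^{-1/2})$, so (A) and (B) hold. Yet $H(1,y)=y/|y|$ has no continuous extension to $y=0$.
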